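\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\aM}{\mathfrak{a}^*}
\newcommand{\alc}{\mathcal{C}}
\newcommand{\Compact}{\operatorname{K}}
\newcommand{\Unitary}{\operatorname{U}}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{A short proof of the Clare--Crisp Morita equivalence for reductive $p$-adic groups}
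\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clare and Crisp have shown that every Plancherel component of the reduced $C^*$-algebra of a reductive $p$-adic group is Morita equivalent to a twisted crossed product $C(\widetilde X)\rtimes_\gamma W$, where $W$ is a finite group and $\widetilde X$ is a torus cut open along the zeros of the Plancherel density. We give a short proof. The component is an explicit corner in the stabilised crossed product, and a partition of unity shows that this corner is full as soon as the intertwining operators are linearly independent. No representation theory of crossed products or of finite groups is needed. The same argument gives the version of the theorem over the uncut torus. We also reduce the $K$-theory of each component to the twisted equivariant $K$-theory of one coset of a subtorus.
\end{abstract}

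\section{Introduction}

Fix a nonarchimedean local field $F$ of characteristic zero and a connected reductive group over $F$, with group of rational points $G$. The subject of this paper is the structure, up to Morita equivalence, of the reduced $C^*$-algebra $C^*_r(G)$.

The model for such a structure theorem comes from real groups. There Wassermann \cite{Was} used the Knapp--Stein theory of $R$-groups to replace each Plancherel component of the reduced $C^*$-algebra by the crossed product for a finite group acting on a locally compact space; see \cite{CCH,CHST} for complete proofs. For $p$-adic groups, Plymen \cite{Ply} decomposed $C^*_r(G)$ into components $C^*_r(G)_{(M,\sigma)}$, indexed by classes of Levi subgroups $M$ equipped with a discrete-series representation $\sigma$. Analogues of Wassermann's theorem were then found under additional hypotheses, for instance by Plymen and Leung \cite{PL}, Kamran and Plymen \cite{KP}, and Afgoustidis and Aubert \cite{AA}.

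The general case was settled by Clare and Crisp \cite{CC}. Let $X$ be the torus of unitary unramified characters of $M$. The representations induced from $\sigma\otimes\chi$, for $\chi\in X$, share a Hilbert space $H$. A finite group $W$ acts on $X$, and there are unitary intertwining operators $I_{w,\chi}$ on $H$ that compose according to a $2$-cocycle $\gamma$. Cutting $X$ open along the zeros of the Plancherel density produces a compact $W$-space $\widetilde X$, called the blow-up. The main theorem of \cite{CC} is that
\begin{equation}\label{eq:main}
C^*_r(G)_{(M,\sigma)}\ \cong\ C(\widetilde X,\Compact(H))^W\ \sim\ C(\widetilde X)\rtimes_\gamma W,
\end{equation}
where $\Compact(H)$ is the algebra of compact operators and $\sim$ is Morita equivalence. We shall prove \eqref{eq:main} for all $G$, $M$ and $\sigma$, with the same $\widetilde X$, $W$ and $\gamma$.

The idea is to keep track of the \emph{linear relations} among the intertwining operators, instead of the projective representations that they generate. Over either $X$ or $\widetilde X$, the fixed-point algebra is Morita equivalent to an ideal in the crossed product. We show that an element belongs to this ideal exactly when its coefficients satisfy all the linear relations that the intertwining operators satisfy. On $\widetilde X$ the isotropy groups are $R$-groups, so there are no relations, and the ideal is the whole crossed product.

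For example, take the spherical principal series of $\SL_2(F)$. Here $X$ is a circle and $W=\{1,s\}$ acts by a reflection, with fixed points $\pm1$. The operator $I_{s,\chi}$ is a scalar at $\chi=1$ but not at $\chi=-1$, so there is just one relation, located at $\chi=1$. Cutting the circle at this point gives an interval whose ends are exchanged by $s$, and the relation disappears.

The proof in \cite{CC} constructs a Hilbert module over the twisted crossed product, classifies the irreducible representations of the crossed product by the Mackey machine, and finds the support of the module by Schur orthogonality. It then verifies a completeness condition on projective representations. Here all of this is replaced by Lemma \ref{lem:corner} and Proposition \ref{prop:relations}. The geometry of $\widetilde X$ is controlled in \cite{CC} by a homotopy argument for the spectra of the intertwining operators. We read it off from the rank-one factors of the Plancherel density, which already enter into the statement of the $R$-group theorem. Finally, by working on $\widetilde X$ from the start we avoid comparing the fixed-point algebras over $X$ and $\widetilde X$.

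Like \cite{CC}, we rely on the classical theorems of Arthur, Harish-Chandra and Silberger about intertwining operators, and on Kaplansky's Stone--Weierstrass theorem, which we apply in the same way as in \cite[\S3.3]{CC}. The space $\widetilde X$, and the insight that its fibres over $X$ are sets of Weyl chambers, are due to Clare and Crisp, although none of their results is assumed in our proof. The realisation of a fixed-point algebra as a corner goes back to Rosenberg \cite{Ros}. Fullness of that corner is known as saturation \cite[\S7.1]{Phi}, and our way of checking it is modelled on the case of free actions and on the Galois theory of rings \cite{CHR}.

Section \ref{sec:general} contains the $C^*$-algebraic argument, and Section \ref{sec:padic} applies it to $G$. The remaining sections are supplements. In Section \ref{sec:K} we deduce the formula for $K_*(C^*_r(G))$ and simplify it, by extending a retraction used in \cite{KP}. In Section \ref{sec:example} we illustrate this with $\Sp_4(F)$.

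\section{Morita equivalences from independent intertwiners}\label{sec:general}

\subsection{Basic definitions}

Throughout this section a finite group $W$ acts on a compact Hausdorff space $Y$, and $\gamma:W\times W\to\T$ is a normalised $2$-cocycle. We put
\[
W(x,y)=\{w\in W\mid wx=y\},\qquad W_x=W(x,x).
\]
We are given unitary operators $I_{w,x}$ ($w\in W$, $x\in Y$) on a nonzero Hilbert space $H$, strongly continuous in $x$, such that
\begin{equation}\label{eq:cocycle}
I_{v,wx}\,I_{w,x}=\overline{\gamma}(v,w)\,I_{vw,x}.
\end{equation}
Consider the $C^*$-algebras
\[
A=C(Y,\Compact(H)),\qquad B=C(Y)\rtimes_\gamma W,\qquad D=B\otimes\Compact(H).
\]
The group $W$ acts on $A$ by $(w\cdot k)(wx)=I_{w,x}k(x)I_{w,x}^*$, with fixed-point algebra $A^W$. Each $b\in B$ is uniquely a sum $\sum_w b_wu_w$ with $b_w\in C(Y)$, where the $u_w$ are unitaries satisfying
\[
u_vu_w=\gamma(v,w)u_{vw},\qquad u_wfu_w^*=f\circ w^{-1}\quad(f\in C(Y)).
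\]
Likewise $D=\bigoplus_wAu_w$.

\subsection{The fixed-point algebra as a corner}

The strongly continuous function $I_w:y\mapsto I_{w,w^{-1}y}$ is a unitary multiplier of $A$, and hence of $D$. Let $U_w=I_wu_w$. The cocycles $\overline\gamma$ and $\gamma$ cancel, and we have
\[
U_vU_w=U_{vw},\qquad U_wkU_w^*=w\cdot k\quad(k\in A),\qquad D=\textstyle\bigoplus_wAU_w.
\]
Thus $p=|W|^{-1}\sum_wU_w$ is a projection in the multiplier algebra of $D$, and $U_wp=p$. The matrix entries of $|W|p$ are
\[
m_{\xi,\eta}=\sum_{w\in W}\langle\xi\,|\,I_w\eta\rangle\,u_w\in B\qquad(\xi,\eta\in H).
\]
Let $J\subseteq B$ be the closed linear span of the elements $fm_{\xi,\eta}g$, for $f,g\in C(Y)$ and $\xi,\eta\in H$.

\begin{lemma}\label{lem:corner}
The map $k\mapsto kp$ is an isomorphism $A^W\to pDp$. The space $J$ is an ideal in $B$, and the closed span of $DpD$ is $J\otimes\Compact(H)$. Consequently $A^W\sim J$.
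\end{lemma}

\begin{proof}
Elements of $A^W$ commute with $p$, so the map is a $*$-homomorphism. It is injective because the coefficient of $u_1$ in $kp$ is $k/|W|$. It is surjective because, for $k\in A$,
\[
p\,kU_w\,p=pkp=\Big(|W|^{-1}\sum_v v\cdot k\Big)p.
\]
Next, $Dp=Ap$, and so $DpD=ApA$. The elements $f\otimes\ketbra{\xi'}{\xi}$ span a dense subspace of $A$, and
\[
\big(f\otimes\ketbra{\xi'}{\xi}\big)\,p\,\big(g\otimes\ketbra{\eta}{\eta'}\big)
=|W|^{-1}fm_{\xi,\eta}g\otimes\ketbra{\xi'}{\eta'}.
\]
Hence the closed span of $DpD$ is $J\otimes\Compact(H)$. This is an ideal in $D$, and compressing by a rank-one projection shows that $J$ is an ideal in $B$. Finally, $pD$ is an equivalence bimodule between $pDp$ and the closed span of $DpD$.
\end{proof}

\subsection{\texorpdfstring{The ideal $J$}{The ideal J}}

\begin{proposition}\label{prop:relations}
An element $b=\sum_wb_wu_w$ of $B$ lies in $J$ if and only if, for all $x,y\in Y$ and all scalars $c_w$,
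\begin{equation}\label{eq:relations}
\sum_{w\in W(x,y)}c_wI_{w,x}=0\quad\Longrightarrow\quad\sum_{w\in W(x,y)}c_wb_w(y)=0.
\end{equation}
\end{proposition}

\begin{proof}
For $w\in W(x,y)$ we have
\[
(fm_{\xi,\eta}g)_w(y)=f(y)\,\langle\xi\,|\,I_{w,x}\eta\rangle\,g(x),
\]
so every element of $J$ satisfies \eqref{eq:relations}.

Conversely, suppose that $b$ satisfies \eqref{eq:relations}, and fix $y\in Y$. For each $x\in Wy$, the vector $(b_w(y))_{w\in W(x,y)}$ is killed by every linear form that kills all the vectors $(\langle\xi\,|\,I_{w,x}\eta\rangle)_{w\in W(x,y)}$. It is therefore a linear combination of those vectors. Form the same combination of the elements $m_{\xi,\eta}g_x$, where $g_x\in C(Y)$ equals $1$ at $x$ and $0$ on the rest of $Wy$, and then sum over $x\in Wy$. The result is an element $b^y\in J$ with $b^y_w(y)=b_w(y)$ for every $w\in W$.

Let $\varepsilon>0$. Each $y$ has a neighbourhood on which $|b^y_w-b_w|<\varepsilon$ for all $w$. Cover $Y$ by the neighbourhoods of finitely many points $y_i$, and take a subordinate partition of unity $(f_i)$. Then $\sum_if_ib^{y_i}$ lies in $J$, and its distance from $b$ is at most $|W|\varepsilon$. So $b\in J$.
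\end{proof}

Kaplansky's theorem \cite[11.1.6]{Dix} says that a $C^*$-subalgebra of a liminal $C^*$-algebra is the whole algebra, provided that restriction to the subalgebra keeps irreducible representations irreducible and keeps inequivalent ones inequivalent. It combines with the above to give the criterion that we need.

\begin{theorem}\label{thm:criterion}
Let $A_0$ be a $C^*$-subalgebra of $A^W$ whose evaluation representations $\pi_x:k\mapsto k(x)$ are nondegenerate. Suppose that for all $x,y\in Y$:
\begin{enumerate}[\rm(a)]
\item the family $(I_{w,x})_{w\in W_x}$ spans the commutant of $\pi_x$;
\item there is no nonzero intertwiner $\pi_x\to\pi_y$ unless $y\in Wx$.
\end{enumerate}
Then $A_0=A^W\sim J$. If the families in {\rm(a)} are bases, then $J=C(Y)\rtimes_\gamma W$.
\end{theorem}

\begin{proof}
If $y=vx$ then $W(x,y)=vW_x$, and $I_{vw,x}=\gamma(v,w)I_{v,x}I_{w,x}$ for $w\in W_x$. Together with (a) and (b), this shows that for all $x$ and $y$ the family $(I_{w,x})_{w\in W(x,y)}$ spans the intertwiners $\pi_x\to\pi_y$. It also shows that these families are linearly independent if those in (a) are. In that case \eqref{eq:relations} imposes no condition, and so $J=B$.

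In view of Lemma \ref{lem:corner}, it remains to prove that $A_0=A^W$. An irreducible representation of $A^W$ is contained in the restriction of an irreducible representation of $A$ \cite[2.10.2]{Dix}, that is, of an evaluation. In particular $A^W$ is liminal. Let $V,V'\subseteq H$ be irreducible $A^W$-subspaces for the evaluations at $x$ and $y$. A bounded $A_0$-linear map $V\to V'$, extended by zero on $V^\perp$, intertwines $\pi_x$ with $\pi_y$. It is thus a combination of the $I_{w,x}$ with $w\in W(x,y)$, and so it is $A^W$-linear. By Schur's lemma, both hypotheses of Kaplansky's theorem hold.
\end{proof}

\begin{remark}
The equivalence $A^W\sim J$ is implemented by $p(H\otimes B)$. Since $H\otimes B=\bigoplus_wU_wC(Y,H)$, the map $\xi\mapsto|W|^{1/2}p\xi$ identifies $C(Y,H)$ with this module. The inner product of $\xi$ and $\eta$ becomes $\sum_w\langle\xi\,|\,I_w(\eta\circ w^{-1})\rangle u_w$, so we have recovered the bimodule of \cite{CC}.
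\end{remark}

\section{\texorpdfstring{The Plancherel components of $C^*_r(G)$}{The Plancherel components of C*r(G)}}\label{sec:padic}

\subsection{Background on induced representations}\label{sec:background}

This subsection fixes notation, chosen to agree with \cite{CC}, and states the classical results that we use.

Let $P$ be a parabolic subgroup of $G$ with Levi factor $M$, and let $\sigma$ be a discrete-series representation of $M$. Write $X$ for the compact torus of unitary unramified characters of $M$, and $W_M=N_G(M)/M$. The finite group
\[
W=\{\psi s\in X\rtimes W_M\mid{}^s\sigma\cong\sigma\otimes\psi\}
\]
acts on $X$ by $(\psi s)\chi=\psi\,{}^s\chi$. The equation $(\psi s)\chi=\chi'$ determines $\psi$ from $s$, so the projection to $W_M$ identifies $W(\chi,\chi')$ with $\{s\in W_M\mid{}^s(\sigma\otimes\chi)\cong\sigma\otimes\chi'\}$. In particular, $W_\chi$ is the usual stabiliser of $\sigma\otimes\chi$ in $W_M$.

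Choose a special maximal compact subgroup $K$ in good position relative to $M$. Restriction of functions to $K$ realises all the representations $\pi_\chi=\Ind_P^G(\sigma\otimes\chi)$ on one Hilbert space $H$. They define a $*$-homomorphism $C^*_r(G)\to C(X,\Compact(H))$, and $C^*_r(G)_{(M,\sigma)}$ is by definition its image. By \cite[Theorem 2.5]{Ply}, $C^*_r(G)$ is the $C_0$-direct sum of these images, over the classes $[M,\sigma]$ modulo conjugation and unitary unramified twists.

\paragraph{Intertwining operators.}
For parabolic subgroups $Q,Q'$ with Levi factor $M$, Arthur \cite[Theorem 2.1]{Art89} provides unitary intertwiners
\[
R_{Q'|Q}(\chi):\Ind_Q^G(\sigma\otimes\chi)\to\Ind_{Q'}^G(\sigma\otimes\chi),\qquad R_{Q''|Q'}R_{Q'|Q}=R_{Q''|Q}.
\]
They are compatible with isomorphisms of the inducing representation, and with translation by $K\cap N_G(M)$. Their $K$-finite matrix coefficients are continuous in $\chi$, so, being unitary, they are strongly continuous.

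Choose representatives $\tilde s\in K$ for $W_M$, and for each $w=\psi s\in W$ a unitary isomorphism $T_w:{}^{\tilde s}\sigma\to\sigma\otimes\psi$, with $\tilde1=1$ and $T_1=1$. Put $(S_w\xi)(k)=T_w\xi(k\tilde s)$ and
\[
I_{w,\chi}=S_w\,R_{s^{-1}Ps|P}(\chi):\pi_\chi\to\pi_{w\chi}.
\]
For $v=\varphi t\in W$, Schur's lemma defines $\gamma(v,w)\in\T$ by
\[
T_vT_w=\overline\gamma(v,w)\,T_{vw}\,\sigma\big((\widetilde{ts})^{-1}\,\tilde t\,\tilde s\big),
\]
or equivalently by $S_vS_w=\overline\gamma(v,w)S_{vw}$. Thus $\gamma$ is a normalised $2$-cocycle. With $Q=s^{-1}Ps$ and $Q'=(ts)^{-1}P(ts)$ we have
\[
I_{v,w\chi}I_{w,\chi}=S_vS_w\,R_{Q'|Q}(\chi)R_{Q|P}(\chi)=\overline\gamma(v,w)I_{vw,\chi},
\]
which is \eqref{eq:cocycle}.

\paragraph{The Plancherel density.}
Let $\aM=\Hom_F(M,F^\times)\otimes\R$, with the inner product inherited from a Weyl-invariant one for a minimal Levi subgroup. The map $\Theta:\aM\to X$, $\lambda\otimes t\mapsto|\lambda|_F^{it}$, is a $W_M$-equivariant surjection whose kernel $\Lambda$ is a lattice. Up to a constant, the Plancherel density at $\sigma\otimes\chi$ is the $W$-invariant function
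\[
\mu(\chi)=\prod_\alpha\mu_\alpha(\chi).
\]
Here $\alpha$ runs over the reduced roots in $P$ of the split centre of $M$, and $\mu_\alpha$ is Harish-Chandra's $\mu$-function for the Levi subgroup $M_\alpha\supset M$ attached to $\alpha$ \cite[\S V.2]{Wal}. Each $\mu_\alpha$ is a nonzero rational function, regular on $X$. It is unchanged by twisting with unramified characters of $M_\alpha$, and the unitary ones among these restrict to $\Theta(\alpha^\perp)$. Hence (compare \cite[\S1]{ABPS}):
\begin{equation}\label{eq:mu}
\mu_\alpha(\Theta\nu)\text{ is a nonzero real-analytic function of the single variable }\langle\alpha,\nu\rangle.
\end{equation}

\paragraph{$R$-groups.}
For $\chi\in X$, a \emph{$\chi$-chamber} is a connected component of the complement in $\aM$ of the hyperplanes $\alpha^\perp$ with $\mu_\alpha(\chi)=0$. The group $W_\chi$ acts linearly on $\aM$ through $W_M$. Let $W'_\chi$ be the subgroup of those $w\in W_\chi$ for which $I_{w,\chi}$ is a scalar, and call that scalar $\iota_{w,\chi}$.

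\begin{theorem}[Harish-Chandra, Silberger]\label{thm:HCS}
Let $\chi,\chi'\in X$.
\begin{enumerate}[\rm(1)]
\item The $\chi$-chambers are the Weyl chambers of a root system with Weyl group $W'_\chi$. They are permuted by $W_\chi$, and simply transitively by $W'_\chi$.
\item If $\mathcal R\subseteq W_\chi$ is the stabiliser of a $\chi$-chamber, then $(I_{r,\chi})_{r\in\mathcal R}$ is a basis for the commutant of $\pi_\chi$.
\item There is no nonzero intertwiner $\pi_\chi\to\pi_{\chi'}$ unless $\chi'\in W\chi$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the commuting algebra theorem \cite[Theorem 5.5.3.2]{Sil79} and the dimension theorem \cite{Sil78}; accounts in this form are in \cite[\S2]{Art93} and \cite[\S1]{ABPS}. Part (3) is \cite[Proposition III.4.1]{Wal}.

\subsection{The blow-up}

Let $X'$ be the zero set of $\mu$. By Theorem \ref{thm:HCS}(1) it equals $\{\chi\mid W'_\chi\neq1\}$, which is the set used in \cite{CC}. A \emph{wall} is an affine hyperplane $\nu+\alpha^\perp$ with $\mu_\alpha(\Theta\nu)=0$. By \eqref{eq:mu}, the walls form a locally finite family with union $\Theta^{-1}(X')$. We call the connected components of the complement \emph{alcoves}.

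\begin{definition}[{\cite[\S3.5]{CC}}]
Let $\widetilde{\aM}$ be the disjoint union of the closures of the alcoves. Its points are pairs $(\nu,\alc)$, with $\alc$ an alcove and $\nu\in\overline\alc$. The \emph{blow-up} is $\widetilde X=\widetilde{\aM}/\Lambda$, and $\Pi:\widetilde X\to X$ is the surjection induced by $(\nu,\alc)\mapsto\Theta\nu$.
\end{definition}

By local finiteness the map $\widetilde{\aM}\to\aM$ is proper. So $\Lambda$ acts properly and cocompactly on $\widetilde{\aM}$, and $\widetilde X$ is compact Hausdorff. The preimage $\Gamma$ of $W$ in $\aM\rtimes W_M$ acts on $\aM$ by affine isometries preserving $\Theta^{-1}(X')$. It therefore acts on $\widetilde{\aM}$, and $W=\Gamma/\Lambda$ acts on $\widetilde X$, making $\Pi$ equivariant.

\begin{lemma}\label{lem:fibre}
For each $\chi\in X$ there is a $W_\chi$-equivariant bijection from $\Pi^{-1}(\chi)$ to the set of $\chi$-chambers.
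\end{lemma}

\begin{proof}
Choose $\nu\in\Theta^{-1}(\chi)$. Since $\Lambda$ acts simply transitively on $\Theta^{-1}(\chi)$, each point of $\Pi^{-1}(\chi)$ has a unique representative of the form $(\nu,\alc)$, and each element of $W_\chi$ has a unique lift to $\Gamma$ fixing $\nu$. The walls through $\nu$ are the hyperplanes $\nu+\alpha^\perp$ with $\mu_\alpha(\chi)=0$, and a small ball about $\nu$ meets no other wall. An alcove is determined by the side of each wall on which it lies. So $\alc\mapsto\R_{>0}(\alc-\nu)$ is a bijection from the alcoves with $\nu\in\overline\alc$ to the $\chi$-chambers. It converts the action of an element of $\Gamma$ fixing $\nu$ into the action of its linear part.
\end{proof}

\subsection{The Morita equivalences}

We apply Section \ref{sec:general} to $Y=\widetilde X$, with the operators $I_{w,x}=I_{w,\Pi(x)}$.

\begin{theorem}[Clare--Crisp]\label{thm:main}
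Pullback along $\Pi$ is an isomorphism from $C^*_r(G)_{(M,\sigma)}$ onto $C(\widetilde X,\Compact(H))^W$, and this algebra is Morita equivalent to $C(\widetilde X)\rtimes_\gamma W$.
\end{theorem}

\begin{proof}
As $\Pi$ is surjective and the $I_{w,\chi}$ are intertwiners, pullback embeds $C^*_r(G)_{(M,\sigma)}$ as a subalgebra $A_0$ of $C(\widetilde X,\Compact(H))^W$. Evaluation at $x$ gives the nondegenerate representation $\pi_{\Pi(x)}$. We check the hypotheses of Theorem \ref{thm:criterion}.

By Lemma \ref{lem:fibre}, $W_x$ is the stabiliser in $W_{\Pi(x)}$ of a $\Pi(x)$-chamber. So Theorem \ref{thm:HCS}(2) gives hypothesis (a), with bases. By Lemma \ref{lem:fibre} and Theorem \ref{thm:HCS}(1), each fibre of $\Pi$ lies in a single $W$-orbit. Thus $y\notin Wx$ implies $\Pi(y)\notin W\Pi(x)$, and Theorem \ref{thm:HCS}(3) gives hypothesis (b).
\end{proof}

In particular, the $(M,\sigma)$-component of the tempered dual of $G$ is homeomorphic to the spectrum of $C(\widetilde X)\rtimes_\gamma W$. Taking $Y=X$ instead, we obtain the other Morita equivalence of \cite{CC}.

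\begin{theorem}[Clare--Crisp]\label{thm:torus}
The algebra $C^*_r(G)_{(M,\sigma)}$ equals $C(X,\Compact(H))^W$. It is Morita equivalent to the ideal of all $\sum_wb_wu_w\in C(X)\rtimes_\gamma W$ such that
\[
b_{w'w}(\chi)=\iota_{w',\chi}\,\gamma(w',w)\,b_w(\chi)\qquad(\chi\in X,\ w'\in W'_\chi,\ w\in W).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:HCS} gives hypotheses (a) and (b) of Theorem \ref{thm:criterion}, so we only have to identify $J$. Suppose that $v\chi_0=\chi$, and let $\mathcal R$ be the stabiliser of a $\chi$-chamber, so that $W(\chi_0,\chi)=W'_\chi\mathcal Rv$. By \eqref{eq:cocycle},
\[
I_{w'w,\chi_0}=\iota_{w',\chi}\,\gamma(w',w)\,I_{w,\chi_0}\qquad(w'\in W'_\chi,\ w\in W(\chi_0,\chi)).
\]
These relations express every $I_{w,\chi_0}$ with $w\in W(\chi_0,\chi)$ in terms of the operators $I_{rv,\chi_0}=\gamma(r,v)I_{r,\chi}I_{v,\chi_0}$, $r\in\mathcal R$, which are linearly independent. They therefore generate all the relations, and Proposition \ref{prop:relations} gives the stated description of $J$.
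\end{proof}

\section{\texorpdfstring{Consequences for $K$-theory}{Consequences for K-theory}}\label{sec:K}

Write $K^*_{W,\gamma}(Y)=K_*(C(Y)\rtimes_\gamma W)$ for twisted equivariant $K$-theory. Since $K$-theory respects Morita equivalences and $C_0$-direct sums, Theorem \ref{thm:main} gives:

\begin{corollary}[Clare--Crisp]
$K_*(C^*_r(G))\cong\bigoplus_{[M,\sigma]}K^*_{W,\gamma}(\widetilde X)$.\hfill$\square$
\end{corollary}

In \cite[\S4.3]{CC} the summands are computed with the Atiyah--Hirzebruch spectral sequence, which is available for any finite $W$-CW-complex \cite{Dwy,Luck}. One can first shrink the space, using the convexity of the alcoves. Kamran and Plymen \cite{KP} did this for the spherical principal series of split, simply connected, almost simple groups, and their retraction adapts to every component.

Let $\mathfrak b\subseteq\aM$ be the intersection of those hyperplanes $\alpha^\perp$ for which $\mu_\alpha$ has a zero on $X$, with $\mathfrak b=\aM$ if there are none. For each such $\alpha$, translating by $\Lambda$ gives walls parallel to $\alpha^\perp$ arbitrarily far out on both sides, so $\langle\alpha,\cdot\,\rangle$ is bounded on every alcove $\alc$. These roots span $\mathfrak b^\perp$. Hence $\overline\alc=\Delta+\mathfrak b$ for a compact convex body $\Delta\subset\mathfrak b^\perp$. Let $L_\alc\subseteq\alc$ be the translate of $\mathfrak b$ through the centroid of $\Delta$.

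\begin{proposition}\label{prop:retract}
Fix an alcove $\alc$, and put $Z=\Theta(L_\alc)$ and $W_Z=\{w\in W\mid wZ=Z\}$. Then $Z$ is a coset of a subtorus of $X$, and
\[
K_*(C^*_r(G)_{(M,\sigma)})\cong K^*_{W_Z,\gamma}(Z).
\]
In particular, if $\mathfrak b=0$ then $K_1$ vanishes, and $K_0$ is free abelian on the irreducible $\gamma$-representations of $W_Z$.
\end{proposition}

\begin{proof}
Each $g\in\Gamma$ is an isometry permuting the walls, so $gL_{\alc'}=L_{g\alc'}$ for every alcove $\alc'$. Slide each point of $\overline{\alc'}$ in a straight line to its orthogonal projection on $L_{\alc'}$. This homotopy is $\Gamma$-equivariant, so it descends to a $W$-equivariant deformation retraction of $\widetilde X$ onto a compact subspace $Y$. As $\Pi$ is injective over the complement of $X'$, we may regard $Y$ as a subset of $X$.

The connected components of $\widetilde X$ are the images of the closed alcoves, and they are open. Hence $Z$ is an open connected component of $Y$. In particular it is compact, so $\Theta(\mathfrak b)$ is a subtorus. Each fibre of $\Pi$ lies in one orbit, so $\widetilde X/W$ is homeomorphic to the connected space $X/W$. Thus $W$ permutes the components of $Y$ transitively. The characteristic function of $Z$ is therefore a full projection in $C(Y)\rtimes_\gamma W$, with corner $C(Z)\rtimes_\gamma W_Z$. The result follows from Theorem \ref{thm:main} and the homotopy invariance of $K$-theory.
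\end{proof}

\section{\texorpdfstring{Example: $\Sp_4(F)$}{Example: Sp4(F)}}\label{sec:example}

Let $M\cong F^\times\times F^\times$ be the diagonal torus of $\Sp_4(F)$, and let $\sigma=(\sigma_1,\sigma_2)$, with both characters trivial on a chosen uniformiser. We take the following data, which rest on work of Keys \cite{Keys}, from \cite[\S5.4]{CC}. The cocycle $\gamma$ may be taken to be trivial. We have $\aM=\R^2$ and $\Lambda=(2\Z)^2$, and $W$ is the group of signed permutations fixing $\sigma$. The walls are
\[
\begin{aligned}
x-y&\in2\Z\quad\text{if }\sigma_1=\sigma_2,&\qquad x&\in2\Z\quad\text{if }\sigma_1=1,\\
x+y&\in2\Z\quad\text{if }\sigma_1=\overline{\sigma_2},&\qquad y&\in2\Z\quad\text{if }\sigma_2=1.
\end{aligned}
\]
Up to conjugacy there are five cases in which walls occur. In each of them Proposition \ref{prop:retract} reduces the computation to a point or a circle.

\begin{center}
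\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|c|c}
$\sigma$ & $L_\alc$ & $W_Z$ and its action on $Z$ & $K_0$ & $K_1$\\
\hline
$\sigma_1=\sigma_2=1$ & $(1,\frac13)$ & $\Z/2$, on a point & $\Z^2$ & $0$\\
$\sigma_1=\sigma_2$, of order $2$ & $(1,0)$ & $(\Z/2)^2$, on a point & $\Z^4$ & $0$\\
$\sigma_1=\sigma_2$, of order $>2$ & $x-y=1$ & $\Z/2$, by a half-turn & $\Z$ & $\Z$\\
$\sigma_1$ of order $2$, $\sigma_2=1$ & $y=1$ & $(\Z/2)^2$, reflection $\times$ trivial & $\Z^6$ & $0$\\
$\sigma_1$ of order $>2$, $\sigma_2=1$ & $y=1$ & $\Z/2$, trivially & $\Z^2$ & $\Z^2$
\end{tabular}
\end{center}

These groups agree with those obtained from Bredon cohomology in \cite[\S5.4]{CC}.

\end{document}
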